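\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{hyperref}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Sharp extension for the moment curve: a short proof]
{Sharp extension for the moment curve on finite fields: \\ a short proof via Maclaurin's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{42B10, 12E20, 26D15, 05E05}
\keywords{Sharp restriction theory, finite fields, moment curve, Maclaurin's inequality}

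\begin{abstract}
We give a short proof of the theorem of Biswas, Carneiro, Flock, Madrid, Oliveira e Silva, Stovall and Tautges on the best constant and the maximizers in the $L^2\to L^{2d}$ extension inequality for the moment curve in $\Fq^d$. Exchanging the order of a double product shows that the $2d$-th power of the norm of the extension of $f$ is a polynomial with nonnegative coefficients in the elementary symmetric functions of the values of $|f|^2$. The theorem then follows term by term from Maclaurin's inequality, without symmetrization or compactness.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Setup}
Our normalizations are those of \cite{BCF2, MT}. Fix an integer $d\ge2$ and a finite field $\Fq$ of characteristic $p>d$, with additive character $\psi(y):=\exp(2\pi i\Tr(y)/p)$. Put
$$
\gamma(t):=(t,t^2,\dots,t^d),\qquad \Gamma:=\gamma(\Fq)\subset\Fq^d .
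$$
The moment curve $\Gamma$ carries the uniform probability measure $\sigma$, and $\Fq^d$ carries the counting measure $\d x$. The Fourier extension of $f:\Gamma\to\mathbb C$ is
$$
(f\sigma)^\vee(x):=\frac1q\sum_{t\in\Fq}f(\gamma(t))\,\psi(x\cdot\gamma(t)),\qquad x\in\Fq^d .
$$
Summing over nonnegative integers $r_1,\dots,r_q$, set
$$
A:=\frac1{q^d}\sum_{r_1+\dots+r_q=d}\Big(\frac{d!}{r_1!\cdots r_q!}\Big)^2 .
$$
This is the constant of \cite[(1.2)]{BCF2}, where the terms are grouped by partitions of $d$. The following result was conjectured in \cite{BCF1}, and proved there for $d\le20$ and for $q$ large in terms of $d$. The general case is due to Biswas, Carneiro, Flock, Madrid, Oliveira e Silva, Stovall and Tautges.

\begin{theorem}[{\cite[Theorem 2]{BCF2}}]\label{T:main}
Let $p>d\ge2$. Every $f:\Gamma\to\mathbb C$ satisfies
$$
\|(f\sigma)^\vee\|_{L^{2d}(\Fq^d,\d x)}\le A^{1/2d}\,\|f\|_{L^2(\Gamma,\d\sigma)},
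$$
and the two sides agree exactly when $|f|$ is constant. In particular, $A^{1/2d}$ is the best constant.
\end{theorem}

As observed in \cite{BCF2}, the content of Theorem~\ref{T:main} is probabilistic. Let $T$ be a word of length $d$ whose letters are drawn independently from a probability distribution $\theta$ on a finite alphabet $\X$. Let $M(T)$ count the words obtainable by permuting the letters of $T$, and let $\theta_0$ be the uniform distribution on $\X$.

\begin{theorem}[{\cite[Theorem 3]{BCF2}}]\label{T:prob}
If $d\ge2$ and $\theta\ne\theta_0$, then $\E_\theta[M(T)]<\E_{\theta_0}[M(T)]$.
\end{theorem}

The purpose of this note is to give a simpler proof of these theorems. The earlier arguments that we know of all work with two letters at a time. The proof in \cite{BCF2} merges two letters, conditions on the merged word, solves the resulting one-variable problem by an integral representation, and concludes by compactness. Gon\c{c}alves \cite{Go} obtains Theorem~\ref{T:prob} from a more general inequality, by repeatedly averaging two masses and applying a Chebyshev-type sum inequality.

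The quantity $\E_\theta[M(T)]$ is also the $2d$-th absolute moment of a sum of Steinhaus variables with coefficients $\sqrt{\theta_\xi}$. In that setting, Pe\v{s}kir \cite{Pe} derived its Schur-concavity, and hence the non-strict inequality, from a theorem of Rinott \cite{Ri}. Brevig, Ortega-Cerd\`a and Seip \cite{BOS} found the critical points of all such moments of order greater than $2$, again by comparing two coefficients.

Here the pairwise comparisons are replaced by one identity, \eqref{E:key} below, from which both the inequality and its equality case can be read off. The tools are classical. Factoring a generating function over its zeros in order to study even moments is an idea of Newman \cite{Ne}. Havrilla, Nayar and Tkocz \cite{HNT}, whose method is the closest to ours, combined it with Newton's inequalities to compare moments of different orders of a fixed sum. We fix the order and vary the coefficients instead. The passage from real zeros to positivity in the elementary symmetric functions is also well known; see \cite[Exercise 7.91]{St}. Our contribution is to observe that these ideas settle Theorem~\ref{T:prob} in a few lines.

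\subsection{Outline of the proof}
Section~\ref{S:notation} fixes notation and recalls Maclaurin's inequality. Two steps follow.

\begin{itemize}[leftmargin=1.6em]
\item \textbf{Section~\ref{S:reduction}.} Theorem~\ref{T:main} is reduced to Theorem~\ref{T:prob} by orthogonality and Newton's identities. This is the reduction of \cite{BCF1,BCF2}, written with the multinomial theorem in place of partitions.

\item \textbf{Section~\ref{S:uniform}.} The Bessel series $B(z)=\sum_j z^j/j!^2$ factors as $\prod_m(1+w_mz)$ with $w_m>0$. Hence
$$
\sum_{d\ge0}\E_\theta[M(T)]\,\frac{z^d}{d!^2}=\prod_{\xi\in\X}B(\theta_\xi z)=\prod_m\Big(\prod_{\xi\in\X}(1+\theta_\xi w_mz)\Big).
$$
By Maclaurin's inequality, every coefficient of every inner product is largest at $\theta_0$, and Theorem~\ref{T:prob} follows.
\end{itemize}

The factorization of $B$ is a textbook fact, and it is only a convenience. In \S\ref{S:rolle} we show that Rolle's theorem can be used in its place, so that Theorem~\ref{T:prob} needs nothing beyond Rolle's theorem and the AM--GM inequality.

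\section{Notation: count vectors and symmetric functions}\label{S:notation}

Let $\X$ have $q\ge1$ elements; outside Section~\ref{S:reduction}, $q$ need not be a prime power. For a finitely supported family $r=(r_i)$ of nonnegative integers, write $|r|:=\sum_ir_i$ and $y^r:=\prod_iy_i^{r_i}$. If $|r|=d$, write $\binom dr:=d!/\prod_ir_i!$. There are $\binom dr$ words in which each letter $\xi\in\X$ occurs $r_\xi$ times. Each has probability $\theta^r$ and has $\binom dr$ rearrangements, so
\begin{equation}\label{E:EM}
\E_\theta[M(T)]=\sum_{|r|=d}\binom dr^2\theta^r,\qquad\text{and in particular}\qquad \E_{\theta_0}[M(T)]=A.
\end{equation}

For a finite or summable family $y=(y_i)$ of nonnegative numbers, the elementary symmetric functions are defined by $\prod_i(1+y_iz)=\sum_{j\ge0}e_j(y)z^j$. A probability distribution $\theta$ on $\X$ has $e_0(\theta)=e_1(\theta)=1$ and $2e_2(\theta)=1-\sum_\xi\theta_\xi^2$. Therefore
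\begin{equation}\label{E:e2}
e_2(\theta_0)-e_2(\theta)=\frac12\sum_{\xi\in\X}\Big(\theta_\xi-\frac1q\Big)^2=\frac12\|\theta-\theta_0\|_2^2 .
\end{equation}
We use the following case of Maclaurin's inequality \cite[Theorem 52]{HLP}, and include a standard proof.

\begin{lemma}[Maclaurin]\label{L:mac}
For every $j\ge0$ and every probability distribution $\theta$ on $\X$, we have $0\le e_j(\theta)\le e_j(\theta_0)$.
\end{lemma}

\begin{proof}
Only $2\le j\le q$ needs an argument. Differentiate $\prod_\xi(z+\theta_\xi)$ exactly $q-j$ times and divide by the leading coefficient. By Rolle's theorem, the result
$$
z^j+\frac jq\,z^{j-1}+\dots+\binom qj^{-1}e_j(\theta)
$$
equals $\prod_{i=1}^j(z+y_i)$ with all $y_i\ge0$. The $y_i$ have mean $1/q$, so their product is at most $q^{-j}$. Thus $e_j(\theta)\le\binom qjq^{-j}=e_j(\theta_0)$.
\end{proof}

\section{Reduction to the probabilistic statement}\label{S:reduction}

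\begin{proposition}[\cite{BCF1,BCF2}]\label{P:reduction}
Suppose that $\|f\|_{L^2(\Gamma,\d\sigma)}=1$, so that $\theta_\xi:=|f(\gamma(\xi))|^2/q$ is a probability distribution on $\X=\Fq$. Then
$$
\|(f\sigma)^\vee\|_{L^{2d}(\Fq^d,\d x)}^{2d}=\E_\theta[M(T)].
$$
\end{proposition}

\begin{proof}
Put $c_\xi:=q^{-1/2}f(\gamma(\xi))$, so that $|c_\xi|^2=\theta_\xi$. By the multinomial theorem,
\begin{equation}\label{E:power}
\big((f\sigma)^\vee(x)\big)^d=\sum_{|r|=d}\binom dr c^r\,q^{-d/2}\psi(x\cdot\zeta_r),
\qquad \zeta_r:=\sum_{\xi\in\Fq}r_\xi\,\gamma(\xi).
\end{equation}
The coordinates of $\zeta_r$ are the first $d$ power sums of the roots of $\prod_\xi(X-\xi)^{r_\xi}$. Since $1,\dots,d$ are invertible in $\Fq$, Newton's identities recover this polynomial, and hence $r$, from $\zeta_r$. The $\zeta_r$ are thus distinct, and the functions $q^{-d/2}\psi(x\cdot\zeta_r)$ are orthonormal in $L^2(\Fq^d,\d x)$. The squared $L^2$ norm of \eqref{E:power} is therefore the sum in \eqref{E:EM}.
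\end{proof}

Here $\theta=\theta_0$ exactly when $|f|$ is constant, and $\E_{\theta_0}[M(T)]=A$. By homogeneity, Theorem~\ref{T:main} follows from Theorem~\ref{T:prob}.

\section{Extremality of the uniform distribution}\label{S:uniform}

\begin{proposition}\label{P:key}
There are positive numbers $w_1,w_2,\dots$ such that, for every probability distribution $\theta$ on $\X$,
\begin{equation}\label{E:key}
\E_\theta[M(T)]=d!^2\sum_{|k|=d}w^k\prod_{m\ge1}e_{k_m}(\theta).
\end{equation}
The sum runs over all sequences $k=(k_1,k_2,\dots)$ of nonnegative integers with sum $d$.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:prob}}]
By Lemma~\ref{L:mac}, no term of the convergent sum \eqref{E:key} decreases when $\theta$ is replaced by $\theta_0$. The term $k=(2,1,\dots,1,0,\dots)$, with $d-2$ ones, is a positive constant times $e_2(\theta)$. By \eqref{E:e2}, it strictly increases if $\theta\ne\theta_0$.
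\end{proof}

\subsection{The double product: Proof of Proposition~\ref{P:key}}
The Bessel function $J_0$ has the product expansion $J_0(x)=\prod_{m\ge1}(1-x^2/\lambda_m^2)$ for $x\in\mathbb C$, where $\lambda_1<\lambda_2<\cdots$ are its positive zeros and $\sum_m\lambda_m^{-2}<\infty$; see \cite[\S15.41]{Wa}. With $z=-x^2/4$ and $w_m:=4/\lambda_m^2>0$, it reads
\begin{equation}\label{E:bessel}
\sum_{j\ge0}\frac{z^j}{j!^2}=\prod_{m\ge1}(1+w_mz),\qquad\text{that is,}\qquad e_j(w)=\frac1{j!^2}\quad(j\ge0).
\end{equation}

\begin{proof}
Let $w$ be any finite or summable sequence of positive numbers. Compute the coefficient of $z^d$ in $\prod_{\xi,m}(1+\theta_\xi w_mz)$ in two ways, multiplying first over $m$ or first over $\xi$. All terms are nonnegative, so the order is immaterial, and we obtain the dual Cauchy identity
\begin{equation}\label{E:cauchy}
\sum_{|r|=d}\theta^r\prod_{\xi\in\X}e_{r_\xi}(w)=\sum_{|k|=d}w^k\prod_me_{k_m}(\theta).
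\end{equation}
For the sequence $w$ in \eqref{E:bessel}, the left side is $\E_\theta[M(T)]/d!^2$ by \eqref{E:EM}.
\end{proof}

This completes the proofs of Theorems~\ref{T:main} and~\ref{T:prob}.

\begin{example}
Write $e_j=e_j(\theta)$ and collect like terms in \eqref{E:key}. For $d=2,3,4$, the expectation $\E_\theta[M(T)]$ equals, respectively,
$$
1+2e_2,\qquad 1+6e_2+12e_3,\qquad 1+12e_2+6e_2^2+60e_3+132e_4 .
$$
\end{example}

\begin{remark}
For an alphabet with two letters, \eqref{E:key} says that $\E_\theta[M(T)]$ is a polynomial in $\theta_1\theta_2$ with nonnegative coefficients. This is the positivity on which the two-point argument of \cite[\S5.2]{BCF2} rests. Proposition~\ref{P:key} gives it for the whole alphabet at once, which is why merging, conditioning and compactness are no longer needed.
\end{remark}

\subsection{A variant without Bessel functions}\label{S:rolle}
The reader who prefers not to quote \eqref{E:bessel} may argue as follows. All zeros of $(z+z^2)^N$ lie in $[-1,0]$. By Rolle's theorem, so do all zeros of the shifted Legendre polynomial
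$$
L_N(z):=\frac1{N!}\frac{\d^N}{\d z^N}(z+z^2)^N=\sum_{j=0}^N\binom Nj\binom{N+j}jz^j .
$$
Since $L_N(0)=1$, we can write $L_N(z/N^2)=\prod_{m=1}^N(1+w_mz)$ with positive $w_m$ depending on $N$. For each fixed $j$,
$$
e_j(w)=N^{-2j}\binom Nj\binom{N+j}j\longrightarrow\frac1{j!^2}\qquad(N\to\infty).
$$
Let $G_N(\theta)$ be the common value of the two sides of \eqref{E:cauchy} for this $w$. The left side shows that $G_N(\theta)\to\E_\theta[M(T)]/d!^2$.

On the right side, consider the indices $k$ whose nonzero entries are one $2$ and $d-2$ ones. Multiplying out $e_1(w)e_{d-1}(w)$ produces each of the corresponding monomials $w^k$ once, and each squarefree monomial of degree $d$ exactly $d$ times. Applying \eqref{E:e2} to these indices and Lemma~\ref{L:mac} to all others, we get
$$
G_N(\theta_0)-G_N(\theta)\ge\frac12\big(e_1(w)e_{d-1}(w)-d\,e_d(w)\big)\,\|\theta-\theta_0\|_2^2 .
$$
The bracket tends to $(d^2-d)/d!^2$. Letting $N\to\infty$ gives Theorem~\ref{T:prob} in the stronger form
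\begin{equation}\label{E:stable}
\E_{\theta_0}[M(T)]-\E_\theta[M(T)]\ge\binom d2\|\theta-\theta_0\|_2^2 .
\end{equation}

\begin{remark}
By Proposition~\ref{P:reduction}, \eqref{E:stable} sharpens Theorem~\ref{T:main}: if $\|f\|_{L^2(\Gamma,\d\sigma)}=1$, then
$$
\|(f\sigma)^\vee\|_{L^{2d}(\Fq^d,\d x)}^{2d}\le A-\frac1q\binom d2\,\big\||f|^2-1\big\|_{L^2(\Gamma,\d\sigma)}^2 .
$$
For $d=2$ this is an identity.
\end{remark}

\end{document}
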